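\documentclass[10pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Ot}{\mathit{\Omega}^{\rm t}}
\newcommand{\Gt}{\mathcal{G}^{\rm t}}
\newcommand{\Wt}{\mathcal{W}^{\rm t}}
\newcommand{\dd}{{\rm d}}

\title{A Maximum Principle for Euclidean Gibbs Measures of Quantum Anharmonic Oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A short proof is given of the theorem of Kozitsky and Pasurek on the set $\Gt$ of tempered Euclidean Gibbs measures of interacting quantum anharmonic oscillators. Under their assumptions it is shown that: (a) $\Gt$ is nonempty and compact; (b) its elements satisfy a common exponential moment bound; (c) they are carried by configurations of logarithmic growth. The argument looks at the site where a weighted norm of the spin is largest. There the field of all the other spins is bounded by a multiple of the spin itself, so the one-site equilibrium equation yields the a priori bound directly. No multiscale decomposition, recursive moment inequality, or cluster exploration is needed. A proof of (d), uniqueness at high temperatures, is added along classical lines.
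\end{abstract}

\section{Introduction}

Light particles bound to the sites of a crystal and coupled by dipole forces are commonly modelled by the formal Hamiltonian
\begin{equation} \label{ham}
H = \sum_{\ell}\left[\frac{1}{2m}|p_\ell|^2 + \frac{a}{2}|q_\ell|^2 + V_\ell(q_\ell)\right] - \frac12 \sum_{\ell,\ell'} J_{\ell\ell'}\, q_\ell \cdot q_{\ell'}, \qquad m,a>0 .
\end{equation}
The sites $\ell$ form a countable set $\mathbf{L}\subset\mathbf{R}^d$, and $q_\ell\in\mathbf{R}^\nu$. In the Euclidean approach of Albeverio and H{\o}egh-Krohn \cite{AHK}, an oscillator at inverse temperature $\beta$ becomes a continuous loop of period $\beta$. Equilibrium states are then probability measures on configurations of loops which solve the Dobrushin-Lanford-Ruelle (DLR) equation.

Kozitsky and Pasurek \cite{KP} proved the basic theorem of this theory for irregular $\mathbf{L}$, site-dependent potentials, and interactions of any sign and infinite range. The set of tempered solutions is nonempty and compact, and its elements obey uniform moment and support bounds. The difficulty is that the conditional law of a spin is under control only when the other spins are not too large, so each estimate refers to further estimates of the same kind.

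The purpose of this note is to show that this circle can be avoided. Call a site \emph{dominant} if the field acting on it is at most a fixed multiple of its own spin. At such a site the interaction is at most quadratic in that spin, and the anharmonic potential absorbs it. A site is therefore unlikely to be both dominant and large, \emph{whatever the other spins are}. On the other hand, every tempered configuration has a site at which the weighted spin is maximal. This site is dominant, and it bounds the field at the origin. Summing over its possible positions gives the a priori estimate, for finite-volume and infinite-volume measures at once.

Section \ref{s2} contains the definitions. In Section \ref{s3} we state the main result (Theorems \ref{t1} -- \ref{t3}) and compare the proof with earlier ones. The proof occupies Sections \ref{s4} and \ref{s5}; its core is Lemma \ref{key}. Section \ref{s6} is a supplement on high-temperature uniqueness, the remaining statement of \cite{KP} about the general model. The further results of \cite{KP} on scalar ferroelectric models rest on correlation inequalities and are not treated here.

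\section{Euclidean Gibbs Measures}
\label{s2}

\subsection{The model}

The setting is that of \cite{KP}. We write $\Lambda\Subset\mathbf{L}$ for a finite nonempty subset. The set $\mathbf{L}$ satisfies
\begin{equation} \label{reg}
\sup_{\ell}\sum_{\ell'} (1+|\ell-\ell'|)^{-p}<\infty \qquad \mbox{for every } p>d .
\end{equation}
In particular, balls of a given radius contain a bounded number of sites.

\medskip\noindent
{\bf Assumption (A)} The potentials $V_\ell$ are continuous and vanish at the origin. For some $r>1$, $A_V>0$, $B_V\in\mathbf{R}$, and some continuous function $V$,
\begin{equation} \label{pot}
A_V|u|^{2r}+B_V\le V_\ell(u)\le V(u), \qquad u\in\mathbf{R}^\nu, \ \ \ell\in\mathbf{L}.
\end{equation}
The real matrix $(J_{\ell\ell'})$ is symmetric, $J_{\ell\ell}=0$, and $\hat J_0=\sup_\ell\sum_{\ell'}|J_{\ell\ell'}|<\infty$.

\subsection{Path spaces}

Fix $\beta>0$. Let $C_\beta$ be the space of continuous $\mathbf{R}^\nu$-valued functions on the circle of length $\beta$, with the supremum norm. Throughout, $(\cdot,\cdot)$ and $\|\cdot\|$ are the scalar product and norm of $L^2_\beta=L^2([0,\beta];\mathbf{R}^\nu)$. For $\sigma\in(0,1/2)$, the H\"older norm is
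\[
|x|_\sigma=\sup_\tau|x(\tau)|+\sup_{\tau\ne\tau'}\frac{|x(\tau)-x(\tau')|}{{\rm dist}(\tau,\tau')^\sigma}\in[0,\infty].
\]
It is lower semicontinuous on $C_\beta$, and $\|x\|^2\le\beta|x|_\sigma^2$.

A harmonic oscillator corresponds to the centered Gaussian measure $\chi$ on $C_\beta$ with covariance $A^{-1}$, where $A=-m\,\dd^2/\dd\tau^2+a$ on the circle. By the theorems of Kolmogorov and Fernique, for each $\sigma\in(0,1/2)$ there is $\lambda_\sigma>0$ with
\begin{equation} \label{fer}
\int \exp\left(\lambda_\sigma|x|_\sigma^2\right)\chi(\dd x)<\infty .
\end{equation}
Below, $\lambda_\sigma$ is any such number. The anharmonic energy of a loop is $U_\ell(x)=\int_0^\beta V_\ell(x(\tau))\,\dd\tau$. Since $r>1$, (\ref{pot}) gives
\begin{equation} \label{sq}
\sup_{\ell}\sup_{x\in C_\beta}\left[\varkappa\|x\|^2-U_\ell(x)\right]<\infty \qquad\mbox{for every } \varkappa\ge0 .
\end{equation}

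\subsection{Tempered configurations}

The weights are symmetric functions $w_\alpha:\mathbf{L}\times\mathbf{L}\to(0,\infty)$, indexed by $\alpha$ in an open interval $\mathcal{I}$ and nonincreasing in $\alpha$, such that
\begin{equation} \label{tri}
w_\alpha(\ell,\ell)=1, \qquad w_\alpha(\ell_0,\ell)\,w_\alpha(\ell,\ell')\le w_\alpha(\ell_0,\ell').
\end{equation}
The choice $\ell'=\ell_0$ shows that $w_\alpha\le1$.

\medskip\noindent
{\bf Assumption (B)} For every $\alpha\in\mathcal{I}$,
\begin{equation} \label{B}
\sup_\ell\sum_{\ell'}\log(1+|\ell-\ell'|)\,w_\alpha(\ell,\ell')<\infty, \qquad
\hat J_\alpha=\sup_\ell\sum_{\ell'}\frac{|J_{\ell\ell'}|}{w_\alpha(\ell,\ell')}<\infty .
\end{equation}

\noindent
Two more conditions are imposed in \cite{KP}: decay of $w_{\alpha'}/w_\alpha$ for $\alpha<\alpha'$, and smallness of $\hat J_\alpha-\hat J_0$. We need neither. The logarithm in (\ref{B}) exceeds $1$ when $|\ell-\ell'|\ge2$, and the number of the other terms is bounded by (\ref{reg}). Thus
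\begin{equation} \label{S}
S_\alpha=\sup_\ell\sum_{\ell'}w_\alpha(\ell,\ell')<\infty .
\end{equation}

Let $\mathit{\Omega}=C_\beta^{\mathbf{L}}$, choose a site $\ell_0$, and put
\[
\|\omega\|_\alpha^2=\sum_\ell w_\alpha(\ell_0,\ell)\|\omega_\ell\|^2, \qquad
\Ot=\{\omega\in\mathit{\Omega} \ | \ \|\omega\|_\alpha<\infty \mbox{ for all }\alpha\in\mathcal{I}\}.
\]
Convergence in $\Ot$ means convergence in $C_\beta$ at each site together with convergence in each norm $\|\cdot\|_\alpha$. This makes $\Ot$ a Polish space whose Borel sets are generated by the coordinates. By (\ref{tri}), the space and its topology do not depend on $\ell_0$. The set $\mathcal{P}(\Ot)$ of Borel probability measures carries the weak topology $\Wt$, defined by the space $C_{\rm b}(\Ot)$ of bounded continuous functions. This topology is metrizable.

The \emph{local field} at $\ell$ is $h_\ell(\omega)=\sum_{\ell'}J_{\ell\ell'}\omega_{\ell'}$. It does not depend on $\omega_\ell$. Since $w_\alpha(\ell_0,\ell)\le w_\alpha(\ell_0,\ell')/w_\alpha(\ell,\ell')$, for $\omega\in\Ot$ the series converges absolutely in $L^2_\beta$, and
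\begin{equation} \label{field}
w_\alpha(\ell_0,\ell)\,\|h_\ell(\omega)\| \ \le \ \hat J_\alpha\max_{\ell'}w_\alpha(\ell_0,\ell')\|\omega_{\ell'}\| \ \le \ \hat J_\alpha\|\omega\|_\alpha .
\end{equation}
Here the squares of the numbers $w_\alpha(\ell_0,\ell')\|\omega_{\ell'}\|$ sum to at most $\|\omega\|_\alpha^2$. This gives the second inequality and shows that the maximum is attained.

\subsection{Local specification and Euclidean Gibbs measures}

For $\Lambda\Subset\mathbf{L}$, $x\in C_\beta^\Lambda$, and $\xi\in\Ot$, set
\[
I_\Lambda(x|\xi)=\sum_{\ell\in\Lambda}\Big[U_\ell(x_\ell)-\big(x_\ell,h_\ell(0_\Lambda\times\xi_{\Lambda^c})\big)\Big]-\frac12\sum_{\ell,\ell'\in\Lambda}J_{\ell\ell'}(x_\ell,x_{\ell'}).
\]
By (\ref{sq}) this is bounded below in $x$. Hence
\begin{equation} \label{spec}
(\pi_\Lambda f)(\xi)=\frac{1}{Z_\Lambda(\xi)}\int f(x\times\xi_{\Lambda^c})\,e^{-I_\Lambda(x|\xi)}\prod_{\ell\in\Lambda}\chi(\dd x_\ell),
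\end{equation}
with the normalizing factor $Z_\Lambda(\xi)\in(0,\infty)$, defines a probability kernel $\pi_\Lambda(\cdot|\xi)$ on $\Ot$. Fubini's theorem gives the usual consistency $\pi_{\Lambda'}\pi_\Lambda=\pi_{\Lambda'}$ for $\Lambda\subset\Lambda'$. We write $\pi_\ell=\pi_{\{\ell\}}$ and $\mu(f)=\int f\,\dd\mu$.

\begin{definition}
The set $\Gt$ of tempered Euclidean Gibbs measures consists of all $\mu\in\mathcal{P}(\Ot)$ such that $\mu\pi_\Lambda=\mu$ for every $\Lambda\Subset\mathbf{L}$.
\end{definition}

\noindent
In \cite{KP} the DLR equation is posed on $\mathit{\Omega}$, with the kernels set to zero off $\Ot$. That forces $\mu(\Ot)=1$, so the two definitions agree.

\section{The Results}
\label{s3}

\subsection{Euclidean Gibbs measures in the general case}

We assume (\ref{reg}), (A), and (B). The following statements are due to Kozitsky and Pasurek and are numbered as in \cite{KP}.

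\begin{theorem} \label{t1}
At every $\beta>0$, the set $\Gt$ is nonempty and compact in $\Wt$.
\end{theorem}

\begin{theorem} \label{t2}
Given $\sigma\in(0,1/2)$ and $\varkappa>0$, there is $C<\infty$ such that
\begin{equation} \label{mom}
\int\exp\left(\lambda_\sigma|\omega_\ell|_\sigma^2+\varkappa\|\omega_\ell\|^2\right)\mu(\dd\omega)\le C
\end{equation}
for all $\ell\in\mathbf{L}$ and $\mu\in\Gt$.
\end{theorem}

Let $\mathit{\Xi}(b,\sigma)$ be the set of those $\omega$ for which, for each $\ell_1\in\mathbf{L}$, the bound $|\omega_\ell|_\sigma^2\le b\log(1+|\ell-\ell_1|)$ holds at all but finitely many $\ell$.

\begin{theorem} \label{t3}
If $\sigma\in(0,1/2)$ and $b>d/\lambda_\sigma$, then $\mu(\mathit{\Xi}(b,\sigma))=1$ for all $\mu\in\Gt$.
\end{theorem}

For the supplement on uniqueness, suppose that $V_\ell=V_{1,\ell}+V_{2,\ell}$, where $V_{1,\ell}\in C^2(\mathbf{R}^\nu)$ and, for some real $\gamma,\delta$ and all $\ell$,
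\[
V_{1,\ell}''\ge\gamma\,\mathbf{I}, \qquad \sup V_{2,\ell}-\inf V_{2,\ell}\le\delta .
\]

\begin{theorem} \label{t4}
If $e^{\beta\delta}\hat J_0<a+\gamma$, then $\Gt$ has exactly one element.
\end{theorem}

\subsection{Comments}

\begin{itemize}
\item {\bf Theorem \ref{t2}.} Bounds of this type were first derived from Ruelle's multiscale superstability estimates \cite{Ru,LP}, adapted to loops in \cite{PY}. For smooth potentials, moment bounds can be obtained by integration by parts \cite{AKPR}. The simplest earlier proof known to us is that of \cite{KP}, which has a precursor in \cite{BH} and is also the scheme of \cite{Pa,AKKR,KKP}. There a one-site exponential bound is integrated against $\pi_\Lambda(\cdot|\xi)$. The multiple H\"older inequality turns the result into a system of inequalities for the logarithms of the moments at all sites of $\Lambda$. A small parameter makes this system contractive in a weighted $l^1$ space. Finally, the boundary condition is removed by letting $\Lambda\nearrow\mathbf{L}$ under the integral with respect to $\mu$. We also start from a one-site bound, but the pointwise inequality (\ref{point}) replaces all the subsequent steps.

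The recent method of Panagiotis and Veitch \cite{PV}, for real spins, explores a cluster of large spins with growing thresholds and compares it with a branching process. It gives more than is sought here, namely density bounds for all finite marginals on general graphs. The principle of finding a region whose own energy outweighs its interaction with the rest belongs to \cite{Ru}, and it underlies \cite{PV} as well. Choosing a point of weighted maximum is a familiar device in a priori estimates for differential equations. What we add is that this choice reduces the region to a single site. We have not seen it used in this way for Gibbs measures.

\item {\bf Theorems \ref{t1} and \ref{t3}.} Tightness and the Feller property are the standard route to existence. In \cite{KP} tightness is proven in auxiliary spaces, one for each $\alpha$, by means of compact embeddings, and a comparison of weak topologies leads back to $\Wt$ (Lemmas 4.4, 4.5 and Corollary 5.1 there). We use instead the union bound by which the support theorem is proven in \cite{LP,KP}. The sets it produces are already compact in $\Ot$, so one computation serves both theorems. For real spins, Prokhorov's theorem was applied directly in a projective limit, with other compact sets, in \cite{KKP}.

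\item {\bf Theorem \ref{t4}.} Here we claim no new idea. As in \cite{AKRT,KP}, the proof is Dobrushin's contraction argument \cite{Do}. We write it out in the dual form used by F\"ollmer \cite{Fo}, with a variance bound in place of the logarithmic Sobolev inequality.
\end{itemize}

\section{Properties of the Local Gibbs Specification}
\label{s4}

\subsection{The a priori estimate}

Under $\pi_\ell(\cdot|\xi)$, the spin at $\ell$ has the $\chi$-density $\rho_\ell(\cdot|h_\ell(\xi))$, where
\[
\rho_\ell(x|h)=\frac{e^{(h,x)-U_\ell(x)}}{\int e^{(h,y)-U_\ell(y)}\chi(\dd y)}, \qquad h\in L^2_\beta .
\]

\begin{lemma} \label{dens}
For every $\varkappa\ge0$ there is $c(\varkappa)\ge1$ such that, for all $\ell$, $h$, and $x$,
\begin{equation} \label{den}
\rho_\ell(x|h)\le c(\varkappa)\exp\left(\|h\|\,\|x\|-\varkappa\|x\|^2\right).
\end{equation}
\end{lemma}
{\bf Proof:} Take a centered ball $B\subset C_\beta$ with $\chi(B)>0$. By the upper bound in (\ref{pot}), $U_\ell\le M$ on $B$, with $M$ independent of $\ell$. As $\chi$ is symmetric, the denominator is at least
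\[
e^{-M}\int_B\cosh (h,y)\,\chi(\dd y)\ge e^{-M}\chi(B).
\]
The numerator is estimated by (\ref{sq}). $\blacksquare$

\medskip
Let $\mathcal{M}$ be the set of $\mu\in\mathcal{P}(\Ot)$ such that, at each site $\ell$, either $\mu\pi_\ell=\mu$, or $\omega_\ell=0$ holds $\mu$-almost surely. It contains $\Gt$ and, by consistency, all the measures $\pi_\Lambda(\cdot|0)$.

\begin{lemma}[Maximum Principle] \label{key}
The integrals $\mu\big(\exp\|h_{\ell_0}\|^2\big)$ are bounded uniformly in $\mu\in\mathcal{M}$ and $\ell_0\in\mathbf{L}$.
\end{lemma}
{\bf Proof:} Fix any $\alpha\in\mathcal{I}$ and put $K=\hat J_\alpha$. Call $\ell$ \emph{dominant} for $\omega$ if $\|h_\ell(\omega)\|\le K\|\omega_\ell\|$, and set
\[
F_\ell(\omega)=\begin{cases}\exp\left(K^2\|\omega_\ell\|^2\right) & \mbox{if $\ell$ is dominant for $\omega$},\\ 0 & \mbox{otherwise.}\end{cases}
\]
Let $\xi\in\Ot$ and $h=h_\ell(\xi)$. By (\ref{den}) with $\varkappa=K+K^2$ and $c_*=c(K+K^2)$,
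\[
(\pi_\ell F_\ell)(\xi)=\int_{\{x:\ \|h\|\le K\|x\|\}} e^{K^2\|x\|^2}\rho_\ell(x|h)\,\chi(\dd x)\le c_* ,
\]
since the integrand is at most $c_*$ on the domain of integration. Thus $\mu(F_\ell)\le c_*$ if $\mu\pi_\ell=\mu$. The same bound holds if $\omega_\ell=0$ almost surely, for then $F_\ell\le1$.

Now fix $\ell_0$ and write $w_\ell=w_\alpha(\ell_0,\ell)\in(0,1]$. Given $\omega\in\Ot$, let $k$ be a site at which $w_k\|\omega_k\|$ is maximal. The first inequality in (\ref{field}), taken at $\ell=k$ and at $\ell=\ell_0$, gives
\[
\|h_k(\omega)\|\le K\|\omega_k\|, \qquad \|h_{\ell_0}(\omega)\|\le Kw_k\|\omega_k\| .
\]
So $k$ is dominant and, as $w_k^2\le w_k$, we have $\exp\|h_{\ell_0}(\omega)\|^2\le F_k(\omega)^{w_k}$. By concavity, $y^w\le1+wy$ for $y\ge0$ and $0<w\le1$. Hence, everywhere on $\Ot$,
\begin{equation} \label{point}
\exp\|h_{\ell_0}\|^2\le1+\sum_\ell w_\ell F_\ell .
\end{equation}
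Integrating and using (\ref{S}), we get $\mu\big(\exp\|h_{\ell_0}\|^2\big)\le1+c_*S_\alpha$. $\blacksquare$

\subsection{Continuity of the kernels}

\begin{lemma}[Feller Property] \label{fel}
If $f\in C_{\rm b}(\Ot)$ and $\Lambda\Subset\mathbf{L}$, then $\pi_\Lambda f\in C_{\rm b}(\Ot)$.
\end{lemma}
{\bf Proof:} Boundedness is clear. Let $\xi^n\to\xi$ in $\Ot$. Then $x\times\xi^n_{\Lambda^c}\to x\times\xi_{\Lambda^c}$ for each $x\in C_\beta^\Lambda$. The linear maps $h_\ell:\Ot\to L^2_\beta$ are continuous by (\ref{field}). Therefore $I_\Lambda(x|\xi^n)\to I_\Lambda(x|\xi)$, and the fields $h_\ell(0_\Lambda\times\xi^n_{\Lambda^c})$, $\ell\in\Lambda$, have norms bounded by some $N$. Consequently,
\[
-I_\Lambda(x|\xi^n)\le\sum_{\ell\in\Lambda}\left[N\|x_\ell\|+\tfrac12\hat J_0\|x_\ell\|^2-U_\ell(x_\ell)\right],
\]
which by (\ref{sq}) is bounded above uniformly in $x$ and $n$. Bounded convergence applies both to the integral in (\ref{spec}) and to $Z_\Lambda(\xi^n)$. $\blacksquare$

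\section{Proof of Theorems \ref{t1} -- \ref{t3}}
\label{s5}

\noindent
{\bf Proof of Theorem \ref{t2}:} We prove (\ref{mom}) for all $\mu\in\mathcal{M}$. If $\omega_\ell=0$ almost surely, the integral equals $1$. Otherwise $\mu\pi_\ell=\mu$. By (\ref{den}) and $\|h\|\,\|x\|\le\|h\|^2+\|x\|^2$,
\[
e^{\varkappa\|x\|^2}\rho_\ell(x|h)\le c(\varkappa+1)\,e^{\|h\|^2}.
\]
Hence the integral in (\ref{mom}) is at most
\[
c(\varkappa+1)\ \mu\big(\exp\|h_\ell\|^2\big)\int\exp\left(\lambda_\sigma|x|_\sigma^2\right)\chi(\dd x),
\]
which is uniformly bounded by Lemma \ref{key} and (\ref{fer}). $\square$

\medskip\noindent
{\bf Proof of Theorem \ref{t3}:} Fix $\ell_0$ and $p$ with $d<p<b\lambda_\sigma$. For $R>0$, put
\[
Q_R=\left\{\omega\in\mathit{\Omega} \ \big| \ \lambda_\sigma|\omega_\ell|_\sigma^2\le R+p\log(1+|\ell-\ell_0|) \mbox{ for all }\ell\right\}.
\]
By Markov's inequality and (\ref{mom}), every $\mu\in\mathcal{M}$ satisfies
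\begin{equation} \label{tight}
\mu(\Ot\setminus Q_R)\le Ce^{-R}\sum_\ell(1+|\ell-\ell_0|)^{-p},
\end{equation}
and the sum is finite by (\ref{reg}). So $\mu$ is carried by the union of the sets $Q_R$. For any $R$ and $\ell_1$, the inequality
\[
R+p\log(1+|\ell-\ell_0|)\le b\lambda_\sigma\log(1+|\ell-\ell_1|)
\]
holds for $\ell$ outside a bounded, hence finite, set. Thus $Q_R\subset\mathit{\Xi}(b,\sigma)$. $\square$

\medskip\noindent
{\bf Proof of Theorem \ref{t1}:} Take any $\sigma\in(0,1/2)$ and $p>d$. We check that $Q_R$ is a compact subset of $\Ot$. For each $\alpha$, by (\ref{B}), (\ref{S}), and $\|x\|^2\le\beta|x|_\sigma^2$, the terms $w_\alpha(\ell_0,\ell)\|\omega_\ell\|^2$ have a summable majorant common to all $\omega\in Q_R$. In particular, $Q_R\subset\Ot$. By the Arzel\`a-Ascoli theorem and the diagonal procedure, any sequence in $Q_R$ has a subsequence which converges in $C_\beta$ at every site, and the limit lies in $Q_R$. By dominated convergence this subsequence converges in every $\|\cdot\|_\alpha$, hence in $\Ot$.

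Now (\ref{tight}) says that $\mathcal{M}$ is tight. By Prokhorov's theorem, every sequence $\{\mu_n\}\subset\mathcal{M}$ has a subsequence converging in $\Wt$ to some $\mu\in\mathcal{P}(\Ot)$. Suppose that, for each $\Lambda\Subset\mathbf{L}$, one has $\mu_n\pi_\Lambda=\mu_n$ for all large $n$. Then Lemma \ref{fel} gives, along the subsequence,
\[
\mu(\pi_\Lambda f)=\lim\mu_n(\pi_\Lambda f)=\lim\mu_n(f)=\mu(f), \qquad f\in C_{\rm b}(\Ot),
\]
so that $\mu\in\Gt$. Applied to $\mu_n=\pi_{\Lambda_n}(\cdot|0)$ with $\Lambda_n\nearrow\mathbf{L}$, this shows that $\Gt\ne\emptyset$. Applied to an arbitrary sequence in $\Gt$, it shows that $\Gt$ is compact. $\square$

\section{Uniqueness at High Temperatures}
\label{s6}

We use the following consequence of the Brascamp-Lieb inequality (Theorem 4.1 of \cite{BL}). If a probability measure on a finite-dimensional Euclidean space has density $e^{-\Phi}$, with $\Phi\in C^2$ and $\Phi''\ge\eta\,\mathbf{I}$, $\eta>0$, then a function with Lipschitz constant $s$ has variance at most $s^2/\eta$.

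Assume the hypotheses of Theorem \ref{t4}. Put $\theta=e^{\beta\delta}/(a+\gamma)$ and $P^h_\ell(\dd x)=\rho_\ell(x|h)\chi(\dd x)$.

\begin{lemma} \label{lip}
If $f:C_\beta\to\mathbf{R}$ satisfies $|f(x)-f(y)|\le s\|x-y\|$, then
\[
|P^{h+g}_\ell(f)-P^h_\ell(f)|\le\theta s\|g\| \qquad\mbox{for all } h,g\in L^2_\beta .
\]
\end{lemma}
{\bf Proof:} Let $G(x)=\exp\big[(h,x)-\int_0^\beta V_{1,\ell}(x(\tau))\dd\tau\big]$, and let $\tilde P$ be the probability measure proportional to $G\chi$. By (\ref{sq}) and the boundedness of $V_{2,\ell}$, the functions $G$, $fG$, $f^2G$ are bounded and continuous on $C_\beta$.

Under $\chi$, the $n$-th Fourier partial sum $x^{(n)}$ of $x$ has density proportional to $e^{-(Ay,y)/2}$ on the space of trigonometric polynomials $y$ of degree at most $n$. Multiplying by $G(y)$ and normalizing, we get a density $e^{-\Phi}$ with $\Phi''\ge(a+\gamma)\mathbf{I}$ in the scalar product of $L^2_\beta$. The corresponding variance of $f$ is at most $s^2/(a+\gamma)$. Almost every $x$ is H\"older continuous, so $x^{(n)}\to x$ uniformly by the Dini-Lipschitz test. Bounded convergence transfers the variance bound to $\tilde P$. As $P^h_\ell\le e^{\beta\delta}\tilde P$,
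\[
{\rm Var}_{P^h_\ell}(f)\le P_\ell^h\big([f-\tilde P(f)]^2\big)\le e^{\beta\delta}\,{\rm Var}_{\tilde P}(f)\le\theta s^2 .
\]
This holds for every $h$ and every Lipschitz function, including $(g,\cdot)$. By (\ref{sq}) we may differentiate $P_\ell^{h+tg}(f)$ in $t$ under the integral. The derivative is the covariance of $f$ and $(g,\cdot)$ under $P_\ell^{h+tg}$, whose modulus is at most $\theta s\|g\|$ by the Cauchy-Schwarz inequality. $\blacksquare$

\medskip\noindent
{\bf Proof of Theorem \ref{t4}:} Put $q=\theta\hat J_0<1$. For a nonnegative family $s=(s_k)_{k\in\mathbf{L}}$ with $|s|=\sum_k s_k<\infty$, call a bounded Borel function $f$ on $\Ot$ $s$-Lipschitz if
\[
|f(\omega)-f(\omega')|\le\sum_k s_k\|\omega_k-\omega_k'\| .
\]
By Lemma \ref{lip}, $\pi_\ell f$ is then $s'$-Lipschitz, where $s'_\ell=0$ and $s_k'=s_k+\theta s_\ell|J_{\ell k}|$ for $k\ne\ell$. Thus $|s'|\le|s|-(1-q)s_\ell$, and no entry other than the $\ell$-th decreases.

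Let $\mu,\mu'\in\Gt$. Let $D\ge0$ be the least constant such that $|\mu(f)-\mu'(f)|\le D|s|$ for all $s$ and all $s$-Lipschitz $f$. Comparing $f$ with $f(0)$ and using (\ref{mom}), we see that $D<\infty$. Apply to $f$ the kernels $\pi_\ell$, $\ell\in\Lambda\Subset\mathbf{L}$, once each. This changes neither $\mu(f)$ nor $\mu'(f)$, so
\[
|\mu(f)-\mu'(f)|\le D\Big(|s|-(1-q)\sum_{\ell\in\Lambda}s_\ell\Big).
\]
Letting $\Lambda\nearrow\mathbf{L}$, we obtain $D\le qD$, that is, $D=0$. In particular, $\mu$ and $\mu'$ agree on the sines and cosines of all finite sums $\sum_\ell(g_\ell,\omega_\ell)$, $g_\ell\in L^2_\beta$. They therefore give the same joint law to the Fourier coefficients of the loops. These coefficients generate the Borel $\sigma$-algebra, whence $\mu=\mu'$. By Theorem \ref{t1}, $\Gt$ is nonempty. $\square$

\end{document}
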